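\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[letterpaper, margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}
\DeclareMathOperator{\MST}{MST}

\title{Simple Budget and Profit Approximations for\\ Spanning Tree Interdiction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that the budget version of minimum spanning tree interdiction has a
deterministic polynomial time $O(\log n)$-approximation, a theorem of Ostrovsky, Rabani, and
Siman Tov. The task is to delete edges of least total cost so that the minimum spanning tree
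becomes heavier by a prescribed amount. The proof in fact yields a factor of $4$. It also yields
a factor of $5$, again in place of $O(\log n)$, for the profit version, in which the cost is
bounded and the increase is to be maximized.

We add to the graph undeletable edges that no affordable solution can notice, and solve the usual
Lagrangian relaxation. To round it, we list the vertices in the order given by Kruskal's algorithm
and chop the list into cheap intervals. One interval, or one minimum cut, is all that the rounding
needs.
\end{abstract}

\section{Introduction}

\paragraph{Problem statement and results.}
We are given an undirected graph on $n$ vertices in which each edge has a weight and a removal
cost. The \emph{profit} of a set of edges is the amount by which deleting it raises the weight of a
minimum spanning tree. The \emph{budget problem} asks for a cheapest set whose profit reaches a
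given target $\Delta$. The \emph{profit problem} asks for a most profitable set whose cost stays
within a given bound $B$.

The main result of Ostrovsky, Rabani, and Siman Tov~\cite{ORS25} is a deterministic polynomial time
$O(\log n)$-approximation for the budget problem. They obtain the same guarantee for the profit
problem. We prove both results with different algorithms and a much shorter analysis. The
approximation factors come out as $4$ for the budget problem (Corollary~\ref{cor:budget}) and $5$
for the profit problem (Theorem~\ref{thm:profit}). We know of no earlier constant factor for either.
Apart from Kruskal's algorithm and minimum cut computations, the only result used without proof is
that submodular functions can be minimized in polynomial time.

\paragraph{Motivation.}
The optimum of the budget problem measures how much an attacker must spend to do a given amount
of harm to a network. The target has to be met exactly, so a rounding procedure that loses even a
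small additive term is of no direct use. Our aim is an easily checked rounding that has no such loss.

\paragraph{Related work.}
The closest work is~\cite{ORS25}. Its algorithm repeatedly removes a \emph{partial cut} (the edges
of a cut that are lighter than some threshold) with the best ratio of gain to cost. The analysis
replaces an optimal solution by a laminar family of partial cuts. It bounds their overlap by a
smaller-side induction, and bounds their profit by matching them to tree edges through Hall's
theorem. A separate argument then controls the interaction between the greedy choices and the
optimum. None of these steps is needed here. On the other hand, the algorithm of~\cite{ORS25} needs
only minimum cuts, and we make no attempt to match its running time.

Most other work approximates the \emph{total} weight of the final tree under a cost bound.
Frederickson and Solis-Oba~\cite{FS99} gave a logarithmic factor, Zenklusen~\cite{Zen15} a factor of
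$14$, Linhares and Swamy~\cite{LS17} a factor of $4$, and Luo, Wang, Wang, and Yu~\cite{LWWY26} a
factor of $2+\epsilon$. The last three papers compute two nested optimal solutions of a Lagrangian
relaxation and round between them, as Ravi and Sinha~\cite{RS08} did for $k$-cut. Their rounding
loses an additive term of the order of one heavy tree edge. That is affordable when approximating
the total weight, but it may exceed the entire optimal profit. An example in~\cite{ORS25} shows that
such an algorithm can indeed miss almost all of the profit.

\paragraph{Our techniques.}
We take the Lagrangian framework from~\cite{Zen15,LS17} and change two things. First, those papers
add one undeletable spanning tree, at a single weight threshold. We add an undeletable edge between
\emph{every pair} of vertices, each at its own threshold. After this, whatever the relaxation can do
to separate two vertices can also be done by one affordable partial cut, in the sense
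of~\cite{ORS25}. Second, we write the weight of a minimum spanning tree as a sum with one term per
vertex. This identity is folklore; it is the ``elder rule'' of persistent homology~\cite{EH10}. It
lets us divide the profit of an expensive solution among intervals of vertices and the single
vertices that separate them, with nothing left over. The intervals come from the familiar leaf order
of a single-linkage dendrogram.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and states two standard lemmas, which are proved in
Appendix~\ref{app:proofs}. Section~\ref{sec:relax} defines the relaxation and shows how to round it.
Section~\ref{sec:budget} deduces the main result, and Section~\ref{sec:profit} treats the profit
problem.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G=(V,E)$ is a connected graph with $n\ge2$ vertices and $m$ edges, without loops but
possibly with parallel edges. The weights $w(e)\ge0$ and the costs $c(e)>0$ are rational, and we
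scale the costs to be integers. We write $c(F)$ for the total cost of $F\subseteq E$. We write
$\MST(H)$ for the minimum weight of a spanning tree of $H$, which is $\infty$ if $H$ is disconnected.
The profit of $F$ is $p_G(F)=\MST(G\setminus F)-\MST(G)$.

For a weighted graph $H$ on $V$ and $t\ge0$, let $H_t$ be the spanning subgraph formed by the edges
of weight at most $t$. Call its components the \emph{$t$-clusters} of $H$, and let $\kappa_t(H)$ be
their number. If $H$ is connected, $v\in V$, and $\emptyset\ne S\subseteq V\setminus\{v\}$, let
\[
d_H(v,S)=\min\{t\ge0:\ \text{the $t$-cluster of $v$ meets $S$}\}.
\]
We abbreviate $d_H(v,\{u\})$ to $d_H(v,u)$. Thus $d_H(v,S)=\min_{u\in S}d_H(v,u)$, and deleting
edges never decreases these quantities.

\begin{lemma}\label{lm:order}
Let $H$ be connected. Order $V$ arbitrarily, let $r$ be the first vertex, and let $P(v)$ be the set
of vertices that precede $v$. Then
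\[
\MST(H)=\int_0^\infty\bigl(\kappa_t(H)-1\bigr)\,dt=\sum_{v\ne r}d_H(v,P(v)).
\]
\end{lemma}

A function $f:2^E\to\mathbb{Q}$ is \emph{supermodular} if $f(X)+f(Y)\le f(X\cap Y)+f(X\cup Y)$ for
all $X,Y$. Equivalently, the increment $f(F\cup\{e\})-f(F)$ is non-decreasing in
$F\subseteq E\setminus\{e\}$ for each $e$. Call a set \emph{$\lambda$-optimal} if it maximizes
$f(X)-\lambda c(X)$ over all $X\subseteq E$. A submodular function given by a value oracle can be
minimized in deterministic polynomial time~\cite{IFF01,Sch00}. Applying this to $\lambda c-f$ finds
a $\lambda$-optimal set when $f$ is supermodular. The next lemma is the usual parametric search, used
in a similar form in~\cite{Zen15,LS17}.

\begin{lemma}\label{lm:search}
Let $f$ be non-decreasing, supermodular, and computable in polynomial time. Fix a polynomial time
test on subsets of $E$ that $\emptyset$ fails and $E$ passes. In polynomial time one can find sets
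$A\subsetneq Z$ such that $A$ fails the test, $Z$ passes it, and both are $\lambda$-optimal for
\[
\lambda=\frac{f(Z)-f(A)}{c(Z\setminus A)}\ge0 .
\]
\end{lemma}

\section{A Relaxation and Its Rounding}\label{sec:relax}

In this section we fix $B\ge0$ and assume that every cut of $G$ costs more than $B$.

\paragraph{Guard edges.}
For distinct $u,v\in V$, let $W_{uv}$ be the least edge weight $t$ such that every $u$-$v$ cut in
$G_t$ costs more than $B$. It exists, because the largest edge weight qualifies. Let $C_{uv}$ be a
cheapest $u$-$v$ cut in the subgraph of edges lighter than $W_{uv}$. This subgraph either has no
edges or equals $G_t$ for a smaller edge weight $t$, so $c(C_{uv})\le B$.

Form $G^+$ from $G$ by adding, for each pair $u,v$, a \emph{guard edge} of weight $W_{uv}$ between
$u$ and $v$. Guard edges are never removed. For $F\subseteq E$, put
\[
f(F)=\MST(G^+\setminus F)\qquad\text{and}\qquad d_F=d_{G^+\setminus F}.
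\]

\begin{lemma}\label{lm:guard}
The following hold for all $F\subseteq E$ and all distinct $u,v\in V$.
\begin{enumerate}
\item[(a)] The function $f$ is finite, non-decreasing, and supermodular.
\item[(b)] $f(F)\le\MST(G\setminus F)$, with equality if $c(F)\le B$.
\item[(c)] $d_F(v,u)\le d_{C_{uv}}(v,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The guard edges keep $G^+\setminus F$ connected. Removing one more edge $e$ raises $\kappa_t$ by
$1$ if $e$ is a bridge of $(G^+\setminus F)_t$, and by $0$ otherwise. A bridge stays a bridge when
other edges are removed. By the integral in Lemma~\ref{lm:order}, $f(F\cup\{e\})-f(F)$ is therefore
non-negative and non-decreasing in $F$.

(b) Adding edges cannot make a minimum spanning tree heavier. If $c(F)\le B$ and $t\ge W_{uv}$, then
$F$ is too cheap to separate $u$ from $v$ in $G_t$. So in this case $G\setminus F$ and
$G^+\setminus F$ have the same $t$-clusters for every $t$, and Lemma~\ref{lm:order} gives equality.

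(c) The guard edge gives $d_F(v,u)\le W_{uv}$. For $t<W_{uv}$, the vertices $u$ and $v$ lie in
different $t$-clusters of $G\setminus C_{uv}$. Since $c(C_{uv})\le B$, these are also the $t$-clusters
of $G^+\setminus C_{uv}$, as we just saw. Hence $d_{C_{uv}}(v,u)\ge W_{uv}$.
\end{proof}

The following theorem says that an expensive set can be replaced by a cheap one that gains at a
comparable rate.

\begin{theorem}\label{thm:round}
Let $A\subseteq Z\subseteq E$ and $0<L<c(Z\setminus A)$. In polynomial time one can find
$R\subseteq E$ such that
\[
c(R)\le\max\{B,L\}\qquad\text{and}\qquad
f(A\cup R)-f(A)\ \ge\ \frac L4\cdot\frac{f(Z)-f(A)}{c(Z\setminus A)}.
\]
\end{theorem}

\paragraph{Runs and terminals.}
Apply Kruskal's algorithm to $G^+\setminus Z$, storing each component as a list and concatenating the
two lists at each merge. In the final list of $V$, every $t$-cluster of $G^+\setminus Z$ is an interval.

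The \emph{load} of a vertex is the total cost of its incident edges in $Z\setminus A$. Scan the list,
collecting consecutive vertices into a \emph{run} as long as its total load stays at most $L$. When the
next vertex does not fit, call that vertex a \emph{terminal}, and start a new run after it. This
partitions $V$ into $q$ terminals and $q+1$ possibly empty runs. The loads sum to
$2c(Z\setminus A)>L$, and each terminal together with the run before it has load more than $L$. Hence
\begin{equation}\label{eq:q}
1\le q\le \frac{2c(Z\setminus A)}{L}.
\end{equation}

\paragraph{Dividing the gain.}
For any $F\supseteq A$ and any ordering of $V$, Lemma~\ref{lm:order} gives
\begin{equation}\label{eq:diff}
f(F)-f(A)=\sum_{v\ne r}\bigl(d_F(v,P(v))-d_A(v,P(v))\bigr),
\end{equation}
and every term of this sum is non-negative. Now fix an ordering in which \emph{all the terminals come
first}, and let $r$ and $P$ refer to it. For $v\ne r$, put $g(v)=d_Z(v,P(v))-d_A(v,P(v))$. These numbers
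sum to $f(Z)-f(A)$. We show that the share of each terminal, and of each run, can be bought cheaply.

\begin{claim}\label{cl:terminal}
Let $v\ne r$ be a terminal. Choose $u\in P(v)$ with $d_A(v,u)=d_A(v,P(v))$, and let $R=C_{uv}$. Then
$c(R)\le B$ and $f(A\cup R)-f(A)\ge g(v)$.
\end{claim}

\begin{proof}
The cost was bounded when $C_{uv}$ was defined. By Lemma~\ref{lm:guard}(c),
\[
d_{A\cup R}(v,u)\ge d_R(v,u)\ge d_Z(v,u)\ge d_Z(v,P(v)).
\]
Apply~\eqref{eq:diff} to another ordering, one that begins with $u,v$, and keep only the term of $v$.
This gives $f(A\cup R)-f(A)\ge d_{A\cup R}(v,u)-d_A(v,u)\ge g(v)$.
\end{proof}

\begin{claim}\label{cl:run}
Let $I$ be a run, and let $R$ consist of the edges of $Z\setminus A$ with an endpoint in $I$. Then
$c(R)\le L$ and $f(A\cup R)-f(A)\ge\sum_{v\in I}g(v)$.
\end{claim}

\begin{proof}
The cost of $R$ is at most the load of $I$. Take $v\in I$ and $0\le t<d_Z(v,P(v))$, and let $K$ be the
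$t$-cluster of $v$ in $G^+\setminus Z$. Then $K$ misses $P(v)$, so it contains no terminal. Since $K$ is
an interval of the list, $K\subseteq I$. Every edge of $G^+$ that has weight at most $t$ and leaves $K$
thus belongs to $Z$ and has an endpoint in $I$, so it belongs to $A\cup R$. Consequently, the
$t$-cluster of $v$ in $G^+\setminus(A\cup R)$ lies inside $K$ and also misses $P(v)$. This proves that
$d_{A\cup R}(v,P(v))\ge d_Z(v,P(v))$. Now apply~\eqref{eq:diff} with $F=A\cup R$ and keep only the terms
with $v\in I$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:round}}
The two claims provide $(q-1)+(q+1)=2q$ explicit sets $R$, each of cost at most $\max\{B,L\}$. Their
gains $f(A\cup R)-f(A)$ add up to at least $\sum_{v\ne r}g(v)=f(Z)-f(A)$. Return the set with the largest
gain. It gains at least $(f(Z)-f(A))/(2q)$, and~\eqref{eq:q} finishes the proof.
\end{proofof}

\section{Budget Approximation}\label{sec:budget}

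We may assume that $\Delta>0$, since otherwise the empty set is optimal. Algorithm~\ref{alg:budget}
tests a guess $B\ge0$ for the optimal cost. In line~\ref{ln:search}, the empty set fails the test because
$f(\emptyset)=\MST(G)$ by Lemma~\ref{lm:guard}(b).

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{$G$, $\Delta$, $B$}
\lIf{a minimum cost cut of $G$ costs at most $B$}{\Return that cut}
construct $G^+$ and $f$ for this $B$, and set $T\gets\MST(G)+\Delta$\;
\lIf{$f(E)<T$}{\textbf{reject}}
obtain $A,Z,\lambda$ from Lemma~\ref{lm:search}, with the test ``$f(X)\ge T$''\label{ln:search}\;
\lIf{$T-f(A)>\lambda\,(B-c(A))$}{\textbf{reject}}
$L\gets4\,(B-c(A))$\;
\lIf{$c(Z\setminus A)\le L$}{\Return $Z$}
\Return $A\cup R$, where $R$ is given by Theorem~\ref{thm:round} for $A,Z,L$\;
\caption{Testing a budget}\label{alg:budget}
\end{algorithm}

\begin{theorem}\label{thm:budget}
If some set of cost at most $B$ has profit at least $\Delta$, then Algorithm~\ref{alg:budget} does not
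reject. Whenever it does not reject, its output $F$ satisfies $c(F)\le4B$ and $p_G(F)\ge\Delta$.
\end{theorem}

\begin{proof}
A cut returned in the first line has infinite profit, so assume that every cut costs more than $B$.

Suppose that $c(F^*)\le B$ and $p_G(F^*)\ge\Delta$. By Lemma~\ref{lm:guard}, $f(E)\ge f(F^*)\ge T$.
Since $A$ is $\lambda$-optimal,
\[
f(A)-\lambda c(A)\ge f(F^*)-\lambda c(F^*)\ge T-\lambda B .
\]
So neither rejection occurs.

Now suppose that the algorithm does not reject. Then $0<T-f(A)\le\lambda(B-c(A))$, so $c(A)<B$ and
$L>0$. If the output is $Z$, then $f(Z)\ge T$ by the choice of $Z$. Otherwise,
Theorem~\ref{thm:round} gives
\[
f(A\cup R)\ge f(A)+\lambda L/4=f(A)+\lambda(B-c(A))\ge T.
\]
In both cases $\MST(G\setminus F)\ge f(F)\ge T$ by Lemma~\ref{lm:guard}(b), and
\[
c(F)\le c(A)+\max\{B,\ 4(B-c(A))\}\le4B.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:budget}
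The budget problem has a deterministic polynomial time $4$-approximation algorithm.
\end{corollary}

\begin{proof}
Algorithm~\ref{alg:budget} rejects $B=0$ and accepts $B=c(E)$. Bisection, always keeping a rejected
lower end and an accepted upper end, finds an integer $B$ such that $B-1$ is rejected and $B$ is
accepted. The optimal cost is an integer that exceeds $B-1$, so it is at least $B$. The output for $B$
has profit at least $\Delta$ and costs at most $4B$.
\end{proof}

\paragraph{Running time.}
The bisection makes $O(1+\log c(E))$ guesses. Each guess takes $O(n^2m)$ minimum cut computations to
build $G^+$, at most $m$ submodular minimizations for Lemma~\ref{lm:search}, and $O(n)$ minimum
spanning tree computations for the rounding.

\section{Profit Approximation}\label{sec:profit}

The same rounding also handles a strict budget. As in~\cite{Zen15}, we return the better of the cheap
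Lagrangian solution and a set extracted from the expensive one.

\begin{theorem}\label{thm:profit}
The profit problem has a deterministic polynomial time $5$-approximation algorithm.
\end{theorem}

\begin{proof}
If $B=0$, return $\emptyset$. If some cut costs at most $B$, return it. Otherwise $c(E)>B>0$. Construct
$f$, and apply Lemma~\ref{lm:search} with the test ``$c(X)>B$''. This gives $\lambda$-optimal sets $A$
and $Z$ with $c(A)\le B<c(Z)$. Apply Theorem~\ref{thm:round} to the pair $\emptyset\subseteq Z$ with
$L=B$, obtaining a set $R$ with $c(R)\le B$. Return the more profitable of $A$ and $R$.

By Lemma~\ref{lm:guard}(b), every set $F$ of cost at most $B$ has $p_G(F)=f(F)-f(\emptyset)$. Since $Z$
is $\lambda$-optimal, $f(Z)-f(\emptyset)\ge\lambda c(Z)$, and hence $p_G(R)\ge\lambda B/4$. Since $A$ is
$\lambda$-optimal, every $F^*$ of cost at most $B$ satisfies
\[
p_G(F^*)\le p_G(A)+\lambda\bigl(c(F^*)-c(A)\bigr)\le p_G(A)+\lambda B\le p_G(A)+4\,p_G(R).\qedhere
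\]
\end{proof}

\appendix
\section{Proofs Appendix}\label{app:proofs}

\begin{proofof}{Lemma~\ref{lm:order}}
After Kruskal's algorithm has processed the edges of weight at most $t$, its forest has $\kappa_t(H)$
components. So its tree has exactly $\kappa_t(H)-1$ edges heavier than $t$. A vertex $v\ne r$ has
$d_H(v,P(v))>t$ if and only if it is the first vertex of its $t$-cluster. So exactly $\kappa_t(H)-1$ of
the numbers $d_H(v,P(v))$ exceed $t$. Integrate both counts over $t\ge0$.
\end{proofof}

\begin{proofof}{Lemma~\ref{lm:search}}
We combine the nesting argument of Topkis~\cite{Top78} with the search of Eisner and
Severance~\cite{ES76}. If $X$ is $\alpha$-optimal, $Y$ is $\beta$-optimal, and $\alpha>\beta$, then
$X\subseteq Y$. Indeed, optimality and supermodularity give
\[
\alpha\,c(X\setminus Y)\le f(X)-f(X\cap Y)\le f(X\cup Y)-f(Y)\le\beta\,c(X\setminus Y),
\]
which forces $c(X\setminus Y)=0$.

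We maintain sets $A\subsetneq Z$, where $A$ fails the test and is $\alpha$-optimal for some $\alpha$,
while $Z$ passes the test and is $\beta$-optimal for some $\beta$. Initially $A=\emptyset$, with $\alpha$
large, and $Z=E$, with $\beta=0$. In each round, set $\lambda=(f(Z)-f(A))/c(Z\setminus A)$ and compute a
$\lambda$-optimal set $X$. The optimality of $A$ and of $Z$ gives $\beta\le\lambda\le\alpha$.

The function $f-\lambda c$ has the same value at $A$ and at $Z$. If this is also its value at $X$, we are
done. Otherwise, neither $A$ nor $Z$ is $\lambda$-optimal. Then $\beta<\lambda<\alpha$, and nesting gives
$A\subsetneq X\subsetneq Z$. Replace $Z$ by $X$ if $X$ passes the test, and replace $A$ by $X$ if it
fails. The invariant is preserved and $Z\setminus A$ shrinks, so there are at most $m$ rounds.
\end{proofof}

\end{document}
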